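\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Cs}{\hat{C}_{\mathrm{sync}}}
\newcommand{\Cu}{\hat{C}_{\mathrm{unsync}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Lack of Synchronization Costs No Energy\\ in the Gaussian Diamond Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
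Consider the symmetric Gaussian diamond network with $K$ relays and
channel gains $g,h$, in which every link suffers insertions and
deletions with mean clock drift $\mu$. Kolte, Niesen, and Gupta proved
that its capacity per unit energy is at least $\mu/29$ times that of the
synchronized network. We replace $\mu/29$ by $\mu$, which is optimal for
every distribution of the synchronization errors. We then ask whether
the ratio of the two capacities always equals $\mu$. It does when
$h\leq g/K$. It also does asymptotically when $K$ and $Kh/g$ grow, where
we determine both capacities through a converse that goes beyond the
cut-set bound. For fixed gains, the unsynchronized capacity is
$(0.2902\ldots+o(1))\mu\sqrt{Kgh}$ bits per unit energy. In general,
however, equality fails: there are networks with $\mu=1$ in which
synchronization errors increase the capacity per unit energy by more
than $40\%$.
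\end{abstract}

\section{Introduction}

\subsection{Motivation}

Relays save energy when their signals add coherently at the destination.
Coherence appears to require a common clock, and at low signal-to-noise
ratio (SNR) maintaining one may cost more energy than sending the data.
It is therefore important to know how much of the cooperative gain
survives when the clocks drift and jitter.

For a single Gaussian link the answer is known exactly. Huang, Niesen,
and Gupta~\cite{huang13} showed that insertions and deletions multiply
the capacity per unit energy by $\mu$, the mean number of received
samples per transmitted symbol. In practice $\mu$ is very close to one.
For the symmetric diamond network, Kolte, Niesen, and
Gupta~\cite{kolte14} proved
\begin{equation}
    \label{eq:kng}
    \Cu\geq\frac{\mu}{29}\,\Cs .
\end{equation}
This leaves room for a loss of almost $15$\,dB. It also raises the
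question of whether the point-to-point identity $\Cu=\mu\Cs$ extends to
networks.

\subsection{Summary of Results}

Our main result is the sharp form of \eqref{eq:kng},
\begin{equation*}
    \Cu\geq\mu\,\Cs .
\end{equation*}
The proof converts an arbitrary synchronized code into an unsynchronized
one, so it does not require knowing $\Cs$. The finite-variance
assumption of \cite{kolte14} is not needed, and the scheme also handles
drifts that are unequal and unknown.

The reverse inequality is more delicate, and most of the paper concerns
it. We prove that it holds for $h\leq g/K$, and that it always holds up
to a factor $2/\ln 2<2.89$. For any fixed distribution of the
synchronization errors it holds asymptotically as $K\to\infty$ and
$Kh/g\to\infty$, because in this limit no relaying strategy outperforms
amplify-and-forward. Finally, we use this asymptotic converse to show
that the reverse inequality is false in general. Independent
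synchronization errors can deliver different parts of a message to
different relays, each part strongly enough to be forwarded without
noise.

\subsection{Related Work}

Insertion/deletion models go back to Dobrushin~\cite{dobrushin67}. The
works closest to ours are \cite{kolte14} and \cite{huang13}. The former
combines amplify-and-forward with an inner repetition code, and the
latter uses pulses of increasing length to handle an unknown drift on a
single link. Our inner code builds on both ideas.

The diamond network and bursty amplify-and-forward were introduced in
\cite{schein00,schein01}. Dana and Hassibi~\cite{dana06} obtained a
$\sqrt K$ gain in energy efficiency from $K$ relays. Niesen and
Diggavi~\cite{niesen13} showed that bursty amplify-and-forward is within
a constant factor of the cut-set bound, uniformly in $K$. For two
synchronized relays, Parvaresh and Etkin~\cite{parvaresh13} determined
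the capacity per unit energy to within a factor $1.87$. Gastpar and
Vetterli~\cite{gastpar05} proved amplify-and-forward asymptotically
optimal in large networks where it meets the cut-set bound. In our
setting, with fixed gains and $K\to\infty$, it stays below that bound by
a factor of about $2.5$.

Improvements on the cut-set bound are known for models with noiseless
rate-limited links into the relays \cite{kang11,bidokhti15} or out of
them \cite{wu16,liu18,gunduz26}. From Liu and
\"Ozg\"ur~\cite{liu18} we take the idea of using reverse
hypercontractivity in a relay converse. We also use the strong
functional representation lemma of Li and El~Gamal~\cite{li17} and
Maurey's sampling argument~\cite{pisier81}. Simplifying a distribution
by revealing a weak Gaussian observation is familiar from stochastic
localization~\cite{eldan20}.

\subsection{Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:main}
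states four theorems. They are proved in order in
Sections~\ref{sec:upper}--\ref{sec:strict}.

\section{System Model}
\label{sec:model}

We use the model of \cite{kolte14}. The logarithms $\log$ and $\ln$ have
bases $2$ and $e$. Capacities are in bits, while entropies and mutual
informations are in nats. We write $\norm{\cdot}$ for the Euclidean or
Frobenius norm, $\norm{\cdot}_{\mathrm{op}}$ for the operator norm, and
$\var(V)\defeq\E\norm{V-\E V}^2$.

\subsection{Insertion/Deletion Channel}

An insertion/deletion channel (IDC) has i.i.d.\ states
$s[1],\dots,s[T]\in\{0,1,2,\dots\}$ with mean $\mu\in(0,\infty)$. It
replaces the input symbol $x[t]$ by $s[t]$ copies of itself, and the
result is cut or zero-padded to length $L\defeq\lfloor\mu T\rfloor$. For
fixed states this is a linear map $\mathsf S\in\{0,1\}^{L\times T}$. The
matrix $\mathsf S^\top\mathsf S$ is diagonal with $t$th entry at most
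$s[t]$. Hence every input independent of the states satisfies
\begin{equation}
    \label{eq:idc}
    \E\norm{\mathsf Sx}^2\leq\mu\E\norm{x}^2 .
\end{equation}

\subsection{Unsynchronized Diamond Network}

There are $K\geq2$ relays, and the gains are $g,h>0$. When the source
sends $x\in\R^T$ and relay $k$ sends $v_k\in\R^T$, relay $k$ and the
destination receive
\begin{equation*}
    y_k=\sqrt g\,\mathsf S_{1,k}x+z_k,\qquad
    y=\sqrt h\sum_{k=1}^K\mathsf S_{2,k}v_k+z .
\end{equation*}
The $2K$ IDCs have a common state distribution, and no node observes
their states. The noise vectors are standard Gaussian. The message, the
IDCs, and the noises are mutually independent.

In a $(T,M,P_1,P_2,\varepsilon)$ code, $x$ is a function of a uniform
message in $\{1,\dots,M\}$ and $v_k$ is a function of the whole vector
$y_k$. The constraints $\norm x^2\leq TP_1$ and $\norm{v_k}^2\leq TP_2$
hold surely, and the message is recovered from $y$ with error
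probability at most $\varepsilon$.

\begin{definition}
The \emph{capacity per unit energy} $\Cu$ is the supremum of the numbers
$\hat R$ such that, for all $\varepsilon>0$ and all large $M$, some
$(T,M,P_1,P_2,\varepsilon)$ code has $\log M\geq\hat R\,T(P_1+KP_2)$. In
the synchronized case $s[t]\equiv1$ it is denoted by $\Cs$.
\end{definition}

\section{Main Results}
\label{sec:main}

We begin with an upper bound. Maximizing over real $m$, define
\begin{equation*}
    \overline C\defeq\frac1{2\ln2}\max_{1\leq m\leq K}
    \Bigl(\frac1{mg}+\frac m{Kh}\Bigr)^{-1}
    =\frac1{2\ln2}\cdot
    \begin{cases}
        \bigl(\frac1g+\frac1{Kh}\bigr)^{-1}, & h\leq g/K,\\[2pt]
        \frac12\sqrt{Kgh}, & g/K\leq h\leq Kg,\\[2pt]
        \bigl(\frac1{Kg}+\frac1h\bigr)^{-1}, & h\geq Kg.
    \end{cases}
\end{equation*}

\begin{theorem}
\label{thm:upper}
For all $K,g,h$ and every state distribution with mean $\mu$, we have
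$\Cu\leq\mu\overline C$. In particular, $\Cs\leq\overline C$.
\end{theorem}

In the middle regime, $\overline C$ is one eighth of the upper bound on
$\Cs$ in \cite[Theorem~1]{kolte14}. For the synchronized network with
$K=2$ or $h\leq g/K$, the value $\overline C$ can also be obtained from
the cut-set bounds in \cite{parvaresh13,niesen13}. For fixed gains and
$K\to\infty$, it is half of what they give. The next theorem is the
sharp form of \eqref{eq:kng}.

\begin{theorem}
\label{thm:lower}
For all $K,g,h$ and every state distribution with mean $\mu$,
\begin{equation*}
    \Cu\geq\mu\,\Cs .
\end{equation*}
Every rate below $\mu\Cs$ remains achievable if the $2K$ IDCs have
different, unknown state distributions with means in a known interval
$[\mu,\bar\mu]$ and variances at most a known $\sigma^2$.
\end{theorem}

\begin{corollary}
\label{cor:ratio}
For every network and state distribution,
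\begin{equation*}
    \frac{\ln2}2\,\mu\overline C\leq\mu\Cs\leq\Cu\leq\mu\overline C .
\end{equation*}
If $h\leq g/K$, then $\Cu=\mu\Cs=\mu\overline C$.
\end{corollary}

Thus the factor $\mu$ in Theorem~\ref{thm:lower} cannot be increased for
any $K$ or any state distribution. For large networks we can also find
the capacity in the other two regimes. Let
\begin{equation}
    \label{eq:rho}
    \rho(\eta)\defeq\max_{x>0}\frac{\frac12\ln(1+x)}{x+2\sqrt{x/\eta}},
    \qquad
    c_0\defeq\max_{x>0}\frac{\ln(1+x)}{4\sqrt x}.
\end{equation}

\begin{theorem}
\label{thm:large}
Fix a state distribution with mean $\mu$. Along every sequence of
networks with $K\to\infty$ and $Kh/g\to\infty$,
\begin{equation*}
    \Cu=(1+o(1))\,\mu\Cs
    =(1+o(1))\,\frac{\mu Kg}{\ln2}\,\rho\Bigl(\frac h{Kg}\Bigr).
\end{equation*}
In particular, for fixed $g$ and $h$,
\begin{equation*}
    \lim_{K\to\infty}\frac{\Cu}{\mu\sqrt{Kgh}}
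    =\lim_{K\to\infty}\frac{\Cs}{\sqrt{Kgh}}
    =\frac{c_0}{\ln2}=0.2902\ldots
\end{equation*}
\end{theorem}

The corresponding constants in \cite{kolte14} are $0.1$ for
achievability and $2.885\ldots$ for the synchronized converse. The
results so far suggest that $\Cu=\mu\Cs$ always. This is not the case.

\begin{theorem}
\label{thm:strict}
Let $h=Kg$, and let each state equal $K^2$ with probability $K^{-2}$ and
zero otherwise, so that $\mu=1$. For all sufficiently large $K$,
\begin{equation*}
    \Cu>1.4\,\Cs .
\end{equation*}
\end{theorem}

\begin{remark}
The state distribution in Theorem~\ref{thm:strict} depends on $K$, so
the convergence in Theorem~\ref{thm:large} is not uniform over
distributions. The jitter in this example is far larger than that of
practical clocks. For finite $K$ and $h>g/K$ we do not determine either
capacity exactly.
\end{remark}

\section{Proof of Theorem~\ref{thm:upper}}
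\label{sec:upper}

Two standard facts are used throughout. If $Z$ is standard Gaussian and
independent of $(X,U,V)$, then
\begin{equation}
    \label{eq:energy}
    I(X;V+\sqrt\nu Z\mid U)\leq\E\norm V^2/(2\nu).
\end{equation}
If $G$ is standard Gaussian and jointly distributed with $V$, then
\begin{equation}
    \label{eq:corr}
    \E\norm{\E[G\mid V]}^2\leq2I(G;V),\qquad
    \E\ip GV\leq\sqrt{2I(G;V)\,\E\norm V^2}.
\end{equation}
The first inequality in \eqref{eq:corr} holds because a distribution
with mean $a$ has relative entropy at least $\norm a^2/2$ with respect
to the standard Gaussian. The second follows by Cauchy--Schwarz.

\subsection{A Bound on Coherent Combining}

\begin{lemma}
\label{lem:combine}
Let $X$ take finitely many values, and let $V_1,\dots,V_K$ be
square-integrable vectors that are conditionally independent given $X$.
For an independent standard Gaussian $Z$,
\begin{equation*}
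    I\Bigl(X;\sum_kV_k+Z\Bigr)\leq
    \sum_k\sqrt{\tfrac12I(X;V_k)\,\E\norm{V_k}^2}.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Put $S\defeq\sum_kV_k$, and suppose first that each $V_k$ is a function
of $X$. Let $Y_t\defeq tS+Z_t$, where $(Z_t)$ is an independent standard
Brownian motion, and let $\hat S_t\defeq\E[S\mid Y_u,u\leq t]$. By the
innovations theorem~\cite{kailath70}, the vector
\begin{equation*}
    G\defeq Z_1+\int_0^1(S-\hat S_t)\,dt
\end{equation*}
is standard Gaussian. Duncan's formula~\cite{duncan70} and the
sufficiency of $Y_1$ give
\begin{equation*}
    2I(X;S+Z)=\int_0^1\E\norm{S-\hat S_t}^2dt
    =\E\ip GS=\sum_k\E\ip G{V_k}.
\end{equation*}
Using \eqref{eq:corr} and $I(G;V_k)\leq H(V_k)$, we obtain
\begin{equation}
    \label{eq:det}
    I(X;S+Z)\leq\sum_k\sqrt{\tfrac12H(V_k)\,\E\norm{V_k}^2}.
\end{equation}

In the general case, put $I_k\defeq I(X;V_k)$. By
\cite[Theorem~1]{li17}, $V_k$ can be represented as a function of $X$
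and a variable $\omega_k$ independent of $X$, with
\begin{equation*}
    H(V_k\mid\omega_k)\leq I_k+\ln(1+I_k/\ln2)+4\ln2 .
\end{equation*}
Taking the $\omega_k$, $X$, and $Z$ mutually independent reproduces the
given joint law. Apply \eqref{eq:det} conditionally on
$\omega=(\omega_k)$ and use Cauchy--Schwarz to get
\begin{equation*}
    I(X;S+Z)\leq I(X;S+Z\mid\omega)
    \leq\sum_k\sqrt{\tfrac12H(V_k\mid\omega_k)\,\E\norm{V_k}^2}.
\end{equation*}
Now apply this bound to $n$ independent copies of the system, divide by
$n$, and let $n\to\infty$.
\end{IEEEproof}

\subsection{A Genie-Aided Network}

Let $\bm s$ denote all first-hop states. A \emph{relaxed scheme}
consists of a finitely valued source signal $X$, independent of the
states and noises, and relay signals $V_k=f_k(\bm s,y_k)$ of any common
dimension, with $f_k(\bm s,\cdot)$ bounded for each $\bm s$. Its output
is
\begin{equation*}
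    Y\defeq\sqrt{\mu h}\sum_kV_k+Z .
\end{equation*}
Write $E_1\defeq\E\norm X^2$ and $E_2\defeq\sum_k\E\norm{V_k}^2$. Let
$\Gamma=\Gamma(K,g,h)$ be the smallest constant such that
\begin{equation}
    \label{eq:gamma}
    I(X;Y\mid\bm s)\leq\mu\Gamma\cdot(E_1+E_2)
\end{equation}
for all relaxed schemes of all block lengths.

Conditionally on the second-hop states, a code is a relaxed scheme with
$V_k=\mathsf S_{2,k}v_k/\sqrt\mu$. Average \eqref{eq:gamma} over these
states and use \eqref{eq:idc}. Since the message is independent of all
states, Fano's inequality gives
$(1-\varepsilon)\ln M-\ln2\leq\mu\Gamma T(P_1+KP_2)$. Therefore
\begin{equation}
    \label{eq:fano}
    \Cu\leq\mu\Gamma/\ln2 .
\end{equation}

Consider a relaxed scheme with $I_0\defeq I(X;Y\mid\bm s)>0$. By
\eqref{eq:idc} and \eqref{eq:energy}, we have
$I(X;V_k\mid\bm s)\leq\mu gE_1/2$. It follows that
\begin{equation}
    \label{eq:three}
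    I_0\leq\frac\mu2\min\bigl\{KgE_1,\ KhE_2,\ \sqrt{KghE_1E_2}\bigr\}.
\end{equation}
The first two bounds are \eqref{eq:energy} applied to the two hops. The
third is Lemma~\ref{lem:combine} conditioned on $\bm s$, followed by
Cauchy--Schwarz over $\bm s$ and $k$.

Set $u\defeq\mu gE_1/(2I_0)$ and $v\defeq\mu KhE_2/(2I_0)$. Then
\eqref{eq:three} says that $u\geq1/K$, $v\geq1$, and $uv\geq1$. For
$m\defeq\min\{v,K\}\in[1,K]$ we thus have $u\geq1/m$ and $v\geq m$, so
\begin{equation*}
    E_1+E_2\geq\frac{2I_0}\mu\Bigl(\frac1{mg}+\frac m{Kh}\Bigr).
\end{equation*}
Hence $\Gamma\leq\overline C\ln2$, and \eqref{eq:fano} completes the
proof.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

We construct an inner code that, with high probability, undoes all the
IDCs exactly.

\begin{lemma}
\label{lem:emulate}
Let $n\geq1$, $\varepsilon>0$, and $0<\delta<1/3$. For arbitrarily large
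$T$ there are linear maps $\mathsf F\colon\R^n\to\R^T$ and
$\mathsf D\colon\R^L\to\R^n$ such that
\begin{itemize}
    \item $\norm{\mathsf Fu}^2\leq\norm u^2/((1-3\delta)\mu)$ for all $u$,
    \item the rows of $\mathsf D$ are orthonormal, and
    \item with probability at least $1-\varepsilon$, the product
        $\mathsf{DSF}$ is the identity for all $2K$ IDCs $\mathsf S$.
\end{itemize}
The maps can be chosen to work simultaneously for all distributions in
the second part of Theorem~\ref{thm:lower}.
\end{lemma}

\subsection{Construction}

For a single known distribution, set $\bar\mu\defeq\mu$. Choose an
integer $r\geq2\bar\mu/(\delta\mu)$ and a large integer $\Delta$. Let
$t_0\defeq0$, $t_i\defeq\Delta r^i$ for $1\leq i\leq n$, and
$T\defeq t_n$. Define the windows
\begin{equation*}
    \mc W_i\defeq\{\ell\in\mathbb Z:2\bar\mu t_{i-1}<\ell\leq(1-\delta)\mu t_i\}.
\end{equation*}
They are disjoint subsets of $\{1,\dots,L\}$, and for large $\Delta$,
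\begin{equation}
    \label{eq:window}
    |\mc W_i|\geq(1-2\delta)\mu t_i-1\geq(1-3\delta)\mu t_i .
\end{equation}
Put
\begin{equation*}
    (\mathsf Fu)[t]\defeq\frac{u[i]}{\sqrt{|\mc W_i|}}
    \quad\text{for }t_{i-1}<t\leq t_i,\qquad
    (\mathsf Dy)[i]\defeq\frac1{\sqrt{|\mc W_i|}}\sum_{\ell\in\mc W_i}y[\ell].
\end{equation*}

\subsection{Analysis}

The first two claims of Lemma~\ref{lem:emulate} follow from
\eqref{eq:window} and disjointness. For the third, consider the event
that every IDC satisfies
\begin{equation*}
    (1-\delta)\mu t_i\leq\sum_{t\leq t_i}s[t]\leq2\bar\mu t_i,
    \qquad 1\leq i\leq n .
\end{equation*}
Its probability tends to one as $\Delta\to\infty$ by the weak law of
large numbers. With bounded variances, Chebyshev's inequality makes the
convergence uniform over the distributions. On this event, every output
position in $\mc W_i$ is a copy of an input position in
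$(t_{i-1},t_i]$, so $\mathsf{DSF}$ is the identity. This proves the
lemma.

Now take any synchronized code of block length $n$. Let each node apply
$\mathsf D$ to what it receives and $\mathsf F$ to what it sends.
Conditionally on the event above, the resulting system is exactly the
synchronized network, with the same gains and independent standard
Gaussian noises. The error probability therefore grows by at most
$\varepsilon$. Every energy constraint is multiplied by at most
$1/((1-3\delta)\mu)$, whether or not the event occurs. Letting
$\delta\to0$ proves Theorem~\ref{thm:lower}.\hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:ratio}}

It remains to bound $\Cs$ from below, for which classical schemes
suffice. Decode-and-forward at low SNR spends energy $2\ln2/g$ per bit
on the first hop and $2\ln2/(Kh)$ on the second. This achieves
$\overline C$ when $h\leq g/K$.

Amplify-and-forward achieves $\frac12\log(1+x)$ bits per symbol
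\cite{schein01,niesen13}, where
\begin{equation*}
    x=\frac{ab}{1+a/K+b},\qquad a\defeq KgP_1,\quad b\defeq KhP_2 .
\end{equation*}
(To meet the sure energy constraint, a relay backs off slightly and
stays silent in the unlikely event that it would exceed its budget.)
This relation is equivalent to $(a-x)(b-x/K)=x+x^2/K$. Minimizing
$P_1+KP_2=a/(Kg)+b/h$ subject to it gives, for every $x>0$,
\begin{equation}
    \label{eq:af}
    \Cs\geq\frac{\frac12\log(1+x)}
    {\frac x{Kg}+\frac x{Kh}+2\sqrt{\frac{x(1+x/K)}{Kgh}}}.
\end{equation}
Take $x=1$. For $m\in[1,K]$, put $\alpha\defeq1/(mg)$ and
$\beta\defeq m/(Kh)$. The denominator in \eqref{eq:af} is
\begin{equation*}
    \frac mK\alpha+\frac1m\beta+2\sqrt{(1+1/K)\alpha\beta}\leq2(\alpha+\beta),
\end{equation*}
because $m/K+1/m\leq3/2$ implies $(2-m/K)(2-1/m)\geq1+1/K$. Optimizing
over $m$ gives $\Cs\geq\frac{\ln2}2\overline C$.\hfill\IEEEQED

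\section{Proof of Theorem~\ref{thm:large}}
\label{sec:large}

For the converse we divide the relays into a fixed number of large
groups and give the destination a weak observation of the source signal.
Given this observation, the output of each group splits into a linear
part and a residual. We show that the residual says almost nothing about
either the source signal or the noise forwarded by the linear part. All
estimates must be independent of the block length.

We use the following facts about the Hermite expansion
$f=\sum_{j\geq0}f^{(j)}$ of a square-integrable function of a standard
Gaussian vector $G$. If $G'$ is an independent copy of $G$, then
\begin{equation}
    \label{eq:hermite}
    \E\bigl[f(\sqrt\lambda G+\sqrt{1-\lambda}G')\mid G\bigr]
    =\sum_j\lambda^{j/2}f^{(j)}(G).
\end{equation}
The Jacobians $\nabla f^{(j)}$ are orthogonal, with
$\E\norm{\nabla f^{(j)}}^2=j\E\norm{f^{(j)}}^2$ and
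$\nabla f^{(1)}=\E[f(G)G^\top]$. We also use Bessel's inequality
$\norm{\E[VG^\top]}^2\leq\var(V)$, valid for any $V$ jointly distributed
with $G$.

\subsection{Three Information Inequalities}

In the first two lemmas, $N_1,\dots,N_J$ are independent standard
Gaussian vectors, and $B_1,\dots,B_J$ are fixed matrices with
\begin{equation}
    \label{eq:frame}
    \sum_kB_k^\top B_k=\mathrm{Id},\qquad
    \norm{B_k}_{\mathrm{op}}^2\leq\theta\leq1/2 .
\end{equation}
Thus $\bar N\defeq\sum_kB_k^\top N_k$ is standard Gaussian. The vector
$Z$ is standard Gaussian and independent of everything else. The lemmas
say that, for small $\theta$, a noisy sum of independent terms reveals
little about $\bar N$ unless it is correlated with $\bar N$.

\begin{lemma}
\label{lem:fisher}
Let the pairs $(N_k,R_k)$ be independent and square-integrable, and let
$R\defeq\sum_kR_k$. Then
\begin{equation*}
    \E\norm{\E[\bar N\mid R+Z]}^2\leq
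    \norm{\E[R\bar N^\top]}^2+5\theta^{1/4}\var(R).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
We may assume $\E R_k=0$. Put $P\defeq\var(R)$,
$\varphi\defeq\E[\bar N\mid R+Z]$, and $\mc J\defeq\E\norm\varphi^2$. By
\eqref{eq:energy} and \eqref{eq:corr}, $\mc J\leq P$. The matrix
$\Lambda\defeq\E[\varphi Z^\top]$ satisfies $\norm\Lambda^2\leq\mc J$ by
Bessel's inequality. It also satisfies $\norm\Lambda_{\mathrm{op}}\leq1$,
since $\E[\varphi\varphi^\top]\preceq\mathrm{Id}$.

Let $\lambda\defeq\sqrt\theta$, and write
$Z=\sqrt\lambda Z'+\sqrt{1-\lambda}Z''$ with independent standard
Gaussians. Expanding $\varphi$ in $Z$ for fixed $R$ and using
\eqref{eq:hermite},
\begin{equation*}
    \E[\varphi\mid R,Z']=\Phi_0(R)+\sqrt\lambda\,\Phi_1(R)Z'+\Psi,
\end{equation*}
where $\Psi$ contains the degrees two and higher in $Z'$. Here
$\E\Phi_0=0$ and $\E\Phi_1=\Lambda$, both $\E\norm{\Phi_0}^2$ and
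$\E\norm{\Phi_1}^2$ are at most $P$, and
$\E\norm\Psi^2\leq\lambda^2P$.

Let $O_k\defeq R_k+\sqrt\lambda Z'$. Since $R+Z-O_k$ is independent of
$(N_k,R_k,Z')$, the vector
\begin{equation*}
    Q_k\defeq\E[\varphi\mid N_k,R_k,Z']-\Lambda O_k
\end{equation*}
is a function of $O_k$ alone. Moreover,
\begin{equation*}
    Q_k=\E[\Phi_0-\Lambda R\mid R_k]
    +\sqrt\lambda\,\E[\Phi_1-\Lambda\mid R_k]\,Z'+\E[\Psi\mid R_k,Z'].
\end{equation*}
The three terms have different Hermite degrees in $Z'$, so they are
orthogonal, also after multiplication by $B_k$. By independence of the
$R_k$, every centered $F$ satisfies
$\sum_k\E\norm{\E[F\mid R_k]}^2\leq\E\norm F^2$. Apply this to the first
two terms, apply Jensen's inequality to the third, and use
\eqref{eq:frame}:
\begin{align*}
    \sum_k\E\norm{B_kQ_k}^2
    &\leq\theta\,\E\norm{\Phi_0-\Lambda R}^2
    +\theta\lambda\,\E\norm{\Phi_1-\Lambda}^2+\sum_k\E\norm{B_k\Psi}^2\\
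    &\leq(4\theta+\theta\lambda+\lambda^2)P\leq6\theta P .
\end{align*}
By \eqref{eq:energy}, $I(N_k;O_k)\leq\var(R_k)/(2\lambda)$. Hence
\eqref{eq:corr} and Cauchy--Schwarz give
\begin{equation*}
    \sum_k\E\ip{N_k}{B_kQ_k}\leq\sqrt{(P/\lambda)\cdot6\theta P}
    =\sqrt6\,\theta^{1/4}P .
\end{equation*}
Finally,
\begin{align*}
    \mc J=\sum_k\E\ip{N_k}{B_k\varphi}
    &=\E\ip{\bar N}{\Lambda R}+\sum_k\E\ip{N_k}{B_kQ_k}\\
    &\leq\tfrac12\mc J+\tfrac12\norm{\E[R\bar N^\top]}^2+\sqrt6\,\theta^{1/4}P,
\end{align*}
and the claim follows since $2\sqrt6<5$.
\end{IEEEproof}

For $0<\delta<1$, split each noise into independent standard Gaussian
parts, and combine the parts as before:
\begin{equation}
    \label{eq:split}
    N_k=\sqrt{1-\delta^2}N_k'+\delta N_k'',\qquad
    \bar N'\defeq\sum_kB_k^\top N_k',\qquad
    \bar N''\defeq\sum_kB_k^\top N_k''.
\end{equation}

\begin{lemma}
\label{lem:clt}
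If $R=\sum_kR_k$, where $R_k$ is a square-integrable function of $N_k$,
then
\begin{equation*}
    I(\bar N';R+Z)\leq\tfrac12\norm{\E[R\bar N^\top]}^2
    +3\theta^{1/4}\delta^{-2}\var(R).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Put $W\defeq R+Z$, and let $\phi_w$ be the density of $\bar N$ given
$W=w$ relative to the standard Gaussian measure. It is bounded and
positive. The vector $\delta\bar N'-\sqrt{1-\delta^2}\bar N''$ is
independent of $(\bar N,W)$. So, given $W=w$, the pair
$(\bar N',\bar N'')$ has relative density
$\phi_w(\sqrt{1-\delta^2}u+\delta u')$ at $(u,u')$, and $\bar N'$ has
relative density $\psi_w(u)\defeq\E\phi_w(\sqrt{1-\delta^2}u+\delta G)$.
Differentiating the Gaussian kernel gives
\begin{equation*}
    \nabla\ln\psi_w(u)=\frac{\sqrt{1-\delta^2}}\delta\,
    \E[\bar N''\mid\bar N'=u,W=w].
\end{equation*}
The Gaussian logarithmic Sobolev inequality~\cite{gross75} states that
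$\E[\psi\ln\psi]\leq\frac12\E[\psi\norm{\nabla\ln\psi}^2]$ for a
relative density $\psi$. Together with Jensen's inequality, it yields
\begin{equation*}
    I(\bar N';W)\leq\frac1{2\delta^2}\,
    \E\norm{\E[\bar N''\mid N_1',\dots,N_J',W]}^2 .
\end{equation*}
Apply Lemma~\ref{lem:fisher} to the pairs $(N_k'',R_k)$ conditionally on
all the $N_k'$. With $H_k\defeq\E[R_k(N_k'')^\top\mid N_k']$, we get
\begin{equation*}
    I(\bar N';W)\leq\frac1{2\delta^2}
    \Bigl(\E\Bigl\lVert\sum_kH_kB_k\Bigr\rVert^2+5\theta^{1/4}\var(R)\Bigr).
\end{equation*}
The $H_k$ are independent, with $\E H_k=\delta\E[R_kN_k^\top]$ and
$\E\norm{H_k}^2\leq\var(R_k)$. Therefore
\begin{equation*}
    \E\Bigl\lVert\sum_kH_kB_k\Bigr\rVert^2
    \leq\delta^2\norm{\E[R\bar N^\top]}^2+\theta\var(R),
\end{equation*}
which proves the lemma.
\end{IEEEproof}

The third lemma turns a bound on information about the noise into a
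bound on information about the signal. Its proof follows the approach
of~\cite{liu18}.

\begin{lemma}
\label{lem:rhc}
Let $\xi$ take finitely many values, let $N,G$ be standard Gaussian, and
let these three be independent. Let $\tau>0$, and let $W$ be the output
of a channel with input $\xi+\tau N$ and a bounded positive transition
density. Then, with $U\defeq\xi+\tau G/\sqrt2$,
\begin{equation*}
    I(\xi;W\mid U)\leq I(N;W\mid\xi).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let $\kappa(w|\cdot)$ be the transition density. Put
$p(w|x)\defeq\E\kappa(w|x+\tau N)$ and
$q(w|u)\defeq\E\kappa(w|u+\tau N/\sqrt2)$. Since $W$ and $U$ are
independent given $\xi$,
\begin{equation}
    \label{eq:var}
    I(\xi;W\mid U)\leq\E\ln\frac{p(W|\xi)}{q(W|U)}.
\end{equation}
Fix $\xi=x$ and $W=w$. Then
$\phi(\cdot)\defeq\kappa(w|x+\tau\,\cdot)/p(w|x)$ is the conditional
density of $N$ relative to the standard Gaussian measure. The ratio in
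\eqref{eq:var} equals $1/\tilde\phi(G)$, where
$\tilde\phi(u)\defeq\E\phi((u+G')/\sqrt2)$ for a standard Gaussian $G'$.
Borell's reverse hypercontractive inequality~\cite{borell82}, with
exponents $0$ and $1/2$, states that
$\E\ln\tilde\phi(G)\geq2\ln\E\sqrt{\phi(G)}$. By Jensen's inequality
under the density $\phi$, the right-hand side is at least
$-\E[\phi(G)\ln\phi(G)]$. The average of $\E[\phi(G)\ln\phi(G)]$ over
$(\xi,W)$ is $I(N;W\mid\xi)$.
\end{IEEEproof}

\subsection{Linearizing the Relays}

\begin{proposition}
\label{prop:linear}
Let $\xi$ take finitely many values. Let $Y_k=B_k\xi+N_k$ and
$Y=\sum_kf_k(Y_k)+Z$, with bounded functions $f_k$ and independent
standard Gaussian noises. Suppose that
$\norm{B_k}_{\mathrm{op}}^2\leq\theta\leq1/2$, and that the indices are
partitioned into $m$ groups $\cG$, each satisfying
$\sum_{k\in\cG}B_k^\top B_k\preceq\mathrm{Id}$. Put
$A\defeq m\E\norm\xi^2$ and $P\defeq\sum_k\E\norm{f_k(Y_k)}^2$. For all
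$\eta>0$ and $0<\delta<1/2$,
\begin{equation*}
    I(\xi;Y)\leq\frac{\rho(\eta)}{1-2\delta}\Bigl(A+\frac P\eta\Bigr)
    +\frac{2A}m+\Bigl(\frac\delta2+\frac{26m\theta^{1/4}}{\delta^3}\Bigr)P .
\end{equation*}
\end{proposition}

\begin{IEEEproof}
By adding $\lceil1/\theta\rceil$ silent relays to each group, we may
assume that every group satisfies \eqref{eq:frame}. Define
$\bar N_\cG,\bar N_\cG',\bar N_\cG''$ for each group as above, and put
$S_\cG\defeq\sum_{k\in\cG}f_k(Y_k)$ and
$P_\cG\defeq\sum_{k\in\cG}\E\norm{f_k(Y_k)}^2$. With fresh standard
Gaussians $G_1,G_2$, define the side information $U\defeq(U_1,U_2)$ by
\begin{equation*}
    U_1\defeq\xi+G_1,\qquad U_2\defeq\xi+\sqrt{(1-\delta^2)/2}\,G_2 .
\end{equation*}
By \eqref{eq:energy},
\begin{equation}
    \label{eq:side}
    I(\xi;U)\leq2A/m .
\end{equation}

\emph{Step 1: Estimating the linear part.} Let
\begin{equation*}
    A_k\defeq\E[f_k(Y_k)N_k^\top\mid\xi],\qquad
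    C_\cG^*\defeq\E[S_\cG\bar N_\cG^\top\mid\xi]=\sum_{k\in\cG}A_kB_k,\qquad
    C_\cG\defeq\E[C_\cG^*\mid U_1].
\end{equation*}
We claim that
\begin{equation}
    \label{eq:C}
    \E\norm{C_\cG}^2\leq P_\cG,\qquad
    \E\norm{C_\cG^*-C_\cG}^2\leq2\theta P_\cG .
\end{equation}
The first bound follows from Jensen's and Bessel's inequalities, because
conditional independence gives $\E\var(S_\cG\mid\xi)\leq P_\cG$.

For the second, note that $B_kB_k^\top\preceq\theta\,\mathrm{Id}$. By
adding independent noise to $B_kU_1$, we can thus form
$B_k\xi+\sqrt\theta\,\tilde G_k$, where $\tilde G_k$ is standard
Gaussian and independent of $\xi$. Let $\hat A_k$ be the Jacobian at
this point of the smooth function
$u\mapsto\E f_k(u+\sqrt{1-\theta}\,G)$. For fixed $\xi$, let
$\sum_jf_k^{(j)}$ be the Hermite expansion of $f_k(B_k\xi+\cdot)$. By
\eqref{eq:hermite},
\begin{equation*}
    \hat A_k=A_k+\sum_{j\geq2}\theta^{(j-1)/2}\nabla f_k^{(j)}(\tilde G_k).
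\end{equation*}
Since $j\theta^{j-1}\leq2\theta$ for $j\geq2$, we get
$\E\norm{\hat A_k-A_k}^2\leq2\theta\E\norm{f_k(Y_k)}^2$. By
\eqref{eq:frame}, the matrix obtained by stacking the $B_k$, $k\in\cG$,
is an isometry. So $\sum_{k\in\cG}\hat A_kB_k$ estimates $C_\cG^*$ with
mean squared error at most $2\theta P_\cG$. This estimate uses only
$U_1$ and independent noise, and the conditional mean $C_\cG$ does at
least as well. This proves \eqref{eq:C}.

\emph{Step 2: Splitting the output.} Write
$Z=\sqrt{1-2\delta}Z_0+\sqrt\delta Z_0'+\sum_\cG\sqrt{\delta/m}\,Z_\cG$
with independent standard Gaussians, and define
\begin{align*}
    \tilde Y_\cG&\defeq\xi+\sqrt{1-\delta^2}\bar N_\cG',\\
    R_\cG&\defeq\sum_{k\in\cG}\bigl(f_k(Y_k)-C_\cG B_k^\top Y_k\bigr)
    =S_\cG-C_\cG(\xi+\bar N_\cG).
\end{align*}
Then $Y=Y_{\mathrm{lin}}+Y_{\mathrm{err}}+\sum_\cG W_\cG$, where
\begin{gather*}
    Y_{\mathrm{lin}}\defeq\sum_\cG C_\cG\tilde Y_\cG+\sqrt{1-2\delta}Z_0,\qquad
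    Y_{\mathrm{err}}\defeq\delta\sum_\cG C_\cG\bar N_\cG''+\sqrt\delta Z_0',\\
    W_\cG\defeq R_\cG+\sqrt{\delta/m}\,Z_\cG .
\end{gather*}
Given $U$, the vector $Y_{\mathrm{lin}}$ is a function of $\xi$, $Z_0$,
and the $\bar N_\cG'$. Given $(\xi,U)$, the pairs $(\bar N_\cG',W_\cG)$
are independent of each other and of $Z_0$. Subadditivity of
differential entropy therefore gives
\begin{equation*}
    I\bigl(\xi;(W_\cG)_\cG\mid U,Y_{\mathrm{lin}}\bigr)
    \leq I\bigl(\xi,(\bar N_\cG')_\cG;(W_\cG)_\cG\mid U\bigr)
    \leq\sum_\cG I(\xi,\bar N_\cG';W_\cG\mid U).
\end{equation*}
By \eqref{eq:energy} and \eqref{eq:C}, revealing $Y_{\mathrm{err}}$ last
adds at most $\delta^2P/(2\delta)$. The chain rule now yields
\begin{equation}
    \label{eq:chain}
    I(\xi;Y)\leq I(\xi;U)+I(\xi;Y_{\mathrm{lin}}\mid U)
    +\sum_\cG I(\xi,\bar N_\cG';W_\cG\mid U)+\delta P/2 .
\end{equation}

\emph{Step 3: The residuals.} For $k\in\cG$ we have
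\begin{equation*}
    Y_k=B_k\tilde Y_\cG+\bigl(N_k-\sqrt{1-\delta^2}B_k\bar N_\cG'\bigr).
\end{equation*}
The Gaussian vectors in parentheses are uncorrelated with $\bar N_\cG'$,
and hence jointly independent of $(\xi,\bar N_\cG',U)$. Given $U_1$, the
vector $W_\cG$ is thus the output of a channel with input
$\tilde Y_\cG$. Because of $Z_\cG$, this channel has a bounded positive
density. The chain rule and Lemma~\ref{lem:rhc}, applied conditionally
on $U_1$, give
\begin{equation*}
    I(\xi,\bar N_\cG';W_\cG\mid U)\leq2I(\bar N_\cG';W_\cG\mid\xi,U_1).
\end{equation*}
Given $(\xi,U_1)$, the residual $R_\cG$ is a sum of functions of the
individual $N_k$, and
\begin{equation*}
    \E[R_\cG\bar N_\cG^\top\mid\xi,U_1]=C_\cG^*-C_\cG,\qquad
    \E\var(R_\cG\mid\xi,U_1)\leq2P_\cG+2\E\norm{C_\cG}^2 .
\end{equation*}
Applying Lemma~\ref{lem:clt} to $\sqrt{m/\delta}\,R_\cG$ and using
\eqref{eq:C}, we obtain
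\begin{equation}
    \label{eq:res}
    I(\xi,\bar N_\cG';W_\cG\mid U)
    \leq\frac{2m}\delta\Bigl(\theta+\frac{12\theta^{1/4}}{\delta^2}\Bigr)P_\cG
    \leq\frac{26m\theta^{1/4}}{\delta^3}P_\cG .
\end{equation}

\emph{Step 4: The linear part.} Condition on $U$, and place the matrices
$C_\cG$ side by side. Let $b_i$ be the nonzero squared singular values
of the resulting matrix. Let $a_i$ be the conditional second moments of
the stacked vector $(\xi,\dots,\xi)$ along the corresponding right
singular vectors. Then $\E\sum_ia_i\leq A$ and $\E\sum_ib_i\leq P$. In
these coordinates $Y_{\mathrm{lin}}$ consists of parallel Gaussian
channels with signal powers $a_ib_i$ and noise variances
$(1-\delta^2)b_i+1-2\delta\geq(1-2\delta)(1+b_i)$.

For $x=ab/(1+b)$ we have
$a+b/\eta=x+x/b+b/\eta\geq x+2\sqrt{x/\eta}$. Hence \eqref{eq:rho} gives
$\frac12\ln(1+x)\leq\rho(\eta)(a+b/\eta)$, and so
\begin{equation}
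    \label{eq:lin}
    I(\xi;Y_{\mathrm{lin}}\mid U)
    \leq\frac1{1-2\delta}\,\E\sum_i\frac12\ln\Bigl(1+\frac{a_ib_i}{1+b_i}\Bigr)
    \leq\frac{\rho(\eta)}{1-2\delta}\Bigl(A+\frac P\eta\Bigr).
\end{equation}
Substituting \eqref{eq:side}, \eqref{eq:res}, and \eqref{eq:lin} into
\eqref{eq:chain} proves the proposition.
\end{IEEEproof}

\subsection{Rate per Unit Energy}

Put $\eta\defeq h/(Kg)$. By \eqref{eq:rho}, $\rho(\eta)$ is
nondecreasing and $\rho(\eta)/\sqrt\eta$ is nonincreasing, so $\rho$ is
continuous. Moreover,
\begin{equation}
    \label{eq:limits}
    \lim_{\eta\to\infty}\rho(\eta)=\frac12,\qquad
    \lim_{\eta\to0}\frac{\rho(\eta)}{\sqrt\eta}=c_0 .
\end{equation}
Thus the second statement of Theorem~\ref{thm:large} follows from the
first.

The function $\ln(1+x)/\sqrt x$ decreases for $x\geq4$, so the maximum
defining $\rho(\eta)$ is attained at some $x\leq4$. For this $x$, the
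denominator in \eqref{eq:af} is at most
\begin{equation*}
    \frac{x+2\sqrt{x/\eta}}{Kg}\Bigl(\sqrt{1+4/K}+\sqrt{g/(Kh)}\Bigr).
\end{equation*}
Hence $\Cs\geq(1-o(1))Kg\rho(\eta)/\ln2$. In view of
Theorem~\ref{thm:lower} and \eqref{eq:fano}, it remains to show that
\begin{equation}
    \label{eq:goal}
    \Gamma(K,g,h)\leq(1+o(1))\,Kg\rho(\eta).
\end{equation}
Passing to subsequences, we may assume that
$\eta\to\eta_0\in[0,\infty]$.

\subsubsection*{Case $\eta_0=\infty$}
By \eqref{eq:three}, $\Gamma\leq Kg/2$. Now \eqref{eq:goal} follows from
\eqref{eq:limits}.

\subsubsection*{Case $0<\eta_0<\infty$}
Fix $m,\delta,\theta$ as in Proposition~\ref{prop:linear}. Divide the
relays into $m$ groups whose sizes differ by at most one, and let
$\beta\defeq(1+\delta)\mu K/m$. Write $s_k[t]$ for the first-hop states
of relay $k$. Call $(\cG,t)$ \emph{bad} if
\begin{equation*}
    \sum_{k\in\cG}s_k[t]>\beta\qquad\text{or}\qquad
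    \max_{k\in\cG}s_k[t]>\theta\beta .
\end{equation*}
As $K\to\infty$, the average of $s_k[t]$ over a group converges to $\mu$
in $L^1$. Also $K\Pp(s_1[t]>\theta\beta)\to0$, because the mean is
finite. So the probability of being bad tends to zero, and by uniform
integrability
\begin{equation*}
    \epsilon_K\defeq\frac1{\mu K}\sum_\cG
    \E\Bigl[\mathbf 1\{(\cG,t)\text{ bad}\}\sum_{k\in\cG}s_k[t]\Bigr]\to0 .
\end{equation*}
This quantity depends on neither $t$ nor the block length.

Consider any relaxed scheme. Let $O$ consist of all samples $y_k[\ell]$
that are noisy copies of some $X[t]$ with $k\in\cG$ and $(\cG,t)$ bad.
Since $X$ is independent of $\bm s$, \eqref{eq:energy} gives
$I(X;O\mid\bm s)\leq\epsilon_K\mu KgE_1/2$.

Given $(\bm s,O)$, the remaining samples of relay $k$ have the form
$B_k\xi+N_k$, with $\xi\defeq\sqrt{\beta g}\,X$ and with noises that are
still independent of each other and of $\xi$. The matrix $B_k^\top B_k$
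is diagonal. Its $t$th entry is zero if $(\cG,t)$ is bad and at most
$s_k[t]/\beta$ otherwise. Proposition~\ref{prop:linear} therefore
applies conditionally. Its bound is linear in $A$ and $P$, whose
averages are $(1+\delta)\mu KgE_1$ and $\mu hE_2=\eta\mu KgE_2$. Since
$I(X;Y\mid\bm s)\leq I(X;O\mid\bm s)+I(X;Y\mid\bm s,O)$, we conclude
that
\begin{equation*}
    \frac\Gamma{Kg}\leq\frac{\epsilon_K}2+\frac{1+\delta}{1-2\delta}\rho(\eta)
    +\frac{2(1+\delta)}m
    +\eta\Bigl(\frac\delta2+\frac{26m\theta^{1/4}}{\delta^3}\Bigr).
\end{equation*}
Letting $K\to\infty$, $\theta\to0$, $m\to\infty$, and $\delta\to0$, in
this order, proves \eqref{eq:goal}.

\subsubsection*{Case $\eta_0=0$}
We reduce to the previous case by sampling relays. Given a relaxed
scheme, let $\mc K$ be an independent, uniformly random set of
$K'\leq K$ relays. Put $h'\defeq hK/K'$ and
\begin{equation*}
    S\defeq\sqrt{\mu h}\sum_kV_k,\qquad
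    S'\defeq\sqrt{\mu h'}\sum_{k\in\mc K}\sqrt{K/K'}\,V_k .
\end{equation*}
For fixed $V_1,\dots,V_K$, the vector $S'$ is an unbiased estimate of
$S$. The variance formula for sampling without replacement gives
$\E\norm{S-S'}^2\leq\mu h'E_2$. Split the destination noise to write
\begin{equation*}
    Y=\bigl(S'+\sqrt{1-\delta}Z'\bigr)+\bigl(S-S'+\sqrt\delta Z''\bigr).
\end{equation*}
Conditionally on $\mc K$ and the states of the other relays, the first
term divided by $\sqrt{1-\delta}$ is the output of a relaxed scheme for
$(K',g,h')$. The average relay energy of that scheme is
$E_2/(1-\delta)$. Bounding the contribution of the second term by
\eqref{eq:energy}, we obtain
\begin{equation}
    \label{eq:sample}
    \Gamma(K,g,h)\leq\frac{\Gamma(K',g,h')}{1-\delta}+\frac{h'}{2\delta}.
\end{equation}

Fix $\eta_1>0$ and choose $K'\defeq\lceil\sqrt{Kh/(g\eta_1)}\rceil$.
Then $K'\to\infty$ because $Kh/g\to\infty$, and $K'/K\to0$ because
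$\eta\to0$. Furthermore,
\begin{equation*}
    \frac{h'}{K'g}\to\eta_1,\qquad
    \frac{K'g}{\sqrt{Kgh}}\to\frac1{\sqrt{\eta_1}},\qquad
    \frac{h'}{\sqrt{Kgh}}\to\sqrt{\eta_1}.
\end{equation*}
The previous case and \eqref{eq:sample} give
\begin{equation*}
    \limsup\frac{\Gamma(K,g,h)}{\sqrt{Kgh}}
    \leq\frac{\rho(\eta_1)}{(1-\delta)\sqrt{\eta_1}}+\frac{\sqrt{\eta_1}}{2\delta}.
\end{equation*}
As $\eta_1\to0$ and then $\delta\to0$, the right-hand side tends to
$c_0$. By \eqref{eq:limits}, $Kg\rho(\eta)/\sqrt{Kgh}\to c_0$ as well.
This proves \eqref{eq:goal} and Theorem~\ref{thm:large}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:strict}}
\label{sec:strict}

Let $d\geq2$ be an integer, and let each state equal $d$ with
probability $1/d$ and zero otherwise. A given input symbol then reaches
at least one relay with probability $q\defeq1-(1-1/d)^K$. We show that,
for all $K,g,h$,
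\begin{equation}
    \label{eq:ppm}
    \Cu\geq\frac1{\ln2}\cdot\frac{qd}{4/g+2K/h}.
\end{equation}
The source sends each symbol of an erasure code as the position of a
single pulse. The rare relay that receives the pulse gets $d$ copies of
it, which is enough to locate it and forward it without noise.

\subsection{Construction}

Fix a small $\delta>0$ and a large integer $n$, and let
$n'\defeq\lceil(1-\delta)qn\rceil$. Given $M$, let $Q$ be the least
power of two with $Q^{n'}\geq M$. We let $M$, and hence $Q$, tend to
infinity with $K,d,n,\delta$ fixed. Put $\Delta\defeq dQ\log Q$ and
$T_0\defeq(nQ+1)\Delta$.

\subsubsection*{Encoding at the Source}
Encode the message with a Reed--Solomon code of length $n$ and dimension
$n'$ over the field of size $Q$. Any $n'$ of the code symbols
$c_1,\dots,c_n\in\{1,\dots,Q\}$ determine the message. Assign to $c_i$
the slot $j_i\defeq(i-1)Q+c_i$. The source sends the value
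$2(1+2\delta)\sqrt{\ln Q/(gd)}$ at the $n$ times $j_i\Delta$, and zero
at all other times.

\subsubsection*{Processing at the Relays}
Each relay divides its first $T_0$ samples into blocks of length $d$. It
detects a pulse in a block if the block sum divided by $\sqrt d$ exceeds
$2(1+\delta)\sqrt{\ln Q}$. It then records the slot
$j\in\{1,\dots,nQ\}$ for which $j\Delta$ is nearest to the end of the
block.

A relay that records more than $(1+\delta)n/d$ slots stays silent.
Otherwise it forms the vector in $\R^{nQ}$ with entry
$(1+2\delta)\sqrt{2\ln Q/h}$ in each recorded slot and zero elsewhere.
It sends this vector using the inner code of Lemma~\ref{lem:emulate},
with block length $T\geq T_0$.

\subsubsection*{Decoding at the Destination}
The destination applies $\mathsf D$ and keeps the slots whose value
exceeds $(1+\delta)\sqrt{2\ln Q}$. These slots specify code symbols,
from which it decodes the Reed--Solomon code.

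\subsection{Analysis}

Each pulse reaches each relay independently with probability $1/d$. For
large $n$, with probability close to one uniformly in $Q$, at least $n'$
distinct pulses reach some relay and no relay receives more than
$(1+\delta)n/d$ pulses.

All states are multiples of $d$, so a surviving pulse fills exactly one
block. Since $T_0=O(Q^2\log Q)$, the probability that some relay makes a
false detection or misses a surviving pulse is at most
\begin{equation*}
    KT_0\,Q^{-2(1+\delta)^2}+Kn\,Q^{-2\delta^2}\to0 .
\end{equation*}
If pulse $i$ reaches relay $k$, its block ends at position
$\sum_{t\leq j_i\Delta}s_k[t]$. This sum has mean $j_i\Delta$ and
variance at most $dT_0$. By Chebyshev's inequality, all these sums are
at distance less than $\Delta/2$ from their means, except with
probability
\begin{equation*}
    4KndT_0/\Delta^2=O(1/\log Q).
\end{equation*}
In that case every surviving pulse lies among the first $T_0$ samples
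and is assigned its correct slot.

Conditionally on the event in Lemma~\ref{lem:emulate}, the second hop is
synchronized. If several relays send in the same slot, its amplitude
only increases. The destination thus finds exactly the forwarded slots,
except with probability at most
$nQ^{1-(1+\delta)^2}+nQ^{-\delta^2}\to0$. The overall error probability
can therefore be made arbitrarily small.

The energy budgets of the nodes sum to at most
\begin{equation*}
    (1+2\delta)^2\,\frac{n\ln Q}d
    \Bigl(\frac4g+\frac{1+\delta}{1-3\delta}\cdot\frac{2K}h\Bigr),
\end{equation*}
while $\ln M\geq(1-\delta)qn\ln(Q/2)$. Letting $\delta\to0$ proves
\eqref{eq:ppm}.

\subsection{Comparison with the Synchronized Network}

For $d=K^2$ we have $qd/K\to1$. With $h=Kg$, \eqref{eq:ppm} and
Theorem~\ref{thm:large} for $s[t]\equiv1$ give
\begin{equation*}
    \Cu\geq(1-o(1))\frac{Kg}{6\ln2},\qquad
    \Cs=(1+o(1))\frac{Kg\rho(1)}{\ln2}.
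\end{equation*}
Numerically $\rho(1)=0.1163\ldots$, and it suffices to show that
$\rho(1)<5/42$. Substituting $x=u^2$ in \eqref{eq:rho}, we need
\begin{equation*}
    \phi(u)\defeq\tfrac5{21}(u^2+2u)-\ln(1+u^2)>0\qquad\text{for }u>0 .
\end{equation*}
We have $\phi(0)=0$ and $\phi'(u)=2p(u)/(1+u^2)$, where
$p(u)\defeq\frac5{21}(1+u)(1+u^2)-u$ is convex on $[0,\infty)$. Also
$p(0)>0$, $p(1)=-1/21$, and $p'(1)=3/7$, so that $p(6/5)>0$. The only
local minimum of $\phi$ on $(0,\infty)$ thus lies in $[1,6/5]$, where
$\phi'\geq-1/21$. Its value is at least $5/7-\ln2-1/105>0$. Hence
\begin{equation*}
    \liminf_{K\to\infty}\frac{\Cu}{\Cs}\geq\frac1{6\rho(1)}>1.4,
\end{equation*}
which proves Theorem~\ref{thm:strict}.\hfill\IEEEQED

\end{document}
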